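# Capacity of Markov Channels under Rare State Transitions, with and without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much capacity is lost when neither terminal knows the state of a slowly varying channel. The state is a finite Markov chain with transition matrix $I+pA$, each state selects a discrete memoryless channel, and $p\to0$. Without feedback, under a rank condition, we determine the capacity up to $o(p)$. This covers the Gilbert–Elliott channel. We also identify the term of order $p$ in the entropy rate of a hidden Markov chain with rare transitions, for which only bounds were known. With feedback, for an open dense set of channels, we show that the loss is $(\Gamma+o(1))\,p\log(1/p)$ and give a single-letter formula for $\Gamma$. The formula contains a *covertness constraint*: the transmitter may react to a suspected transition as long as the output law stays unchanged when the suspicion is wrong. On an open set of channels this removes the logarithm, although the optimal input depends on the state.

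**MSC2020 subject classifications:** 94A24, 94A17, 94A40, 60J10, 62L10.

## 1. Introduction and presentation of the model

Consider a channel with finite input alphabet $\mathcal X$, finite output alphabet $\mathcal Y$ and finite state space $\mathcal S$, each with at least two elements. Let $A$ be an irreducible Markov generator on $\mathcal S$ with invariant law $\pi$. The state $(S_i)_{i\ge0}$ is the stationary Markov chain with transition matrix $I+pA$, where $p>0$ is small. Set
$$L:=\log(1/p),\qquad \nu_{su}:=\pi_sA_{su}\quad(s\ne u),$$
and call $(s,u)$ an *edge* if $\nu_{su}>0$. Given the whole state sequence, the past and the input $X_i$, the output $Y_i$ has law $W_{S_i}(\cdot|X_i)$. Neither terminal observes the state.

With feedback, $X_i$ is drawn from an arbitrary kernel given $(X^{i-1},Y^{i-1})$. Without feedback, the kernel depends only on $X^{i-1}$. The channel is indecomposable and its state is not affected by the input. Its capacity $C(p)$ without feedback [2, 4] and its capacity $C_{\rm fb}(p)$ with feedback [15] are therefore both given by
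$$\lim_{n\to\infty}\frac1n\max I(X^n\to Y^n),\qquad I(X^n\to Y^n):=\sum_{i=1}^nI(X^i;Y_i|Y^{i-1}),\tag{1.1}$$
with the maximum over the corresponding kernels. No single-letter formula is known for either capacity. The natural benchmarks are
$$C^*:=\max_P\sum_s\pi_sI(P,W_s),\qquad \overline C:=\sum_s\pi_sC_s,\qquad\text{where } C_s:=\max_PI(P,W_s).$$
They are the capacities when the state is known to the receiver and to both terminals, respectively. We determine the asymptotics of the losses $C^*-C(p)$ and $\overline C-C_{\rm fb}(p)$, see Theorems 2.3 and 2.6.

In [12], Mushkin and Bar-David study the Gilbert–Elliott channel, in which each $W_s$ is binary symmetric, and show that $C(p)\to C^*$. In [5], Goldsmith and Varaiya express the capacity of general Markov channels through the conditional laws of the state. In [16], Pfister expands the capacity of finite-state channels when the noise is strong. Here the noise is fixed and the memory diverges.

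For additive noise, computing the capacity is Blackwell's problem [1] on the entropy rate of a hidden Markov chain. Nair, Ordentlich and Weissman [13] and Chigansky [3] study its term $p\log(1/p)$ for binary chains. The closest result to ours is that of Peres and Quas [14]. For distinct emission laws, they prove that the entropy rate of the chain given its observations is at most $Kp$, and at least $cp$ when the emission laws overlap along an edge. Theorem 2.2 gives the exact constant. We use their division of time into blocks containing at most one transition. For non-additive channels the input must also be optimized. We show that good inputs are locally almost i.i.d., an idea used by Kanoria and Montanari [7] for the deletion channel.

With feedback, exact results are available when the receiver observes the state [20], and for some channels whose state can be computed from inputs and outputs [17]. For a hidden autonomous state, Huang, Kavčić and Ma [6] give numerical upper bounds. To our knowledge, the asymptotics of $\overline C-C_{\rm fb}(p)$ were not known for channels in which feedback helps.

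In [8], Khasminskii and Zeitouni show that tracking the state causally has error probability of order $p\log(1/p)$. Change detection with controlled inputs is studied in [19], and jointly with communication in [10]. In [11], Lo and Bloch require the detection to be covert against an eavesdropper. Our model has no eavesdropper, and covertness is forced by the optimality of the rate. Our converse builds on the change of measure argument of Lai [9].

Section 2 states the results. Section 3 gives an identity for the rate loss. Sections 4 and 5 contain the proofs without and with feedback. Two routine arguments are left to the Appendix.

## 2. Main results and interpretation

Logarithms are natural, $h(\cdot)$ denotes an entropy rate, and $\|\cdot\|$ is the $\ell^1$ norm. For an input law $P$, we write $P\otimes W$ for the joint law and $PW$ for the output law. The *type* of a word is its empirical distribution.

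### 2.1 First-order expansion without feedback

The following quantity is the uncertainty that remains about the position of one transition when both sides of it are observed.

**Definition 2.1 (Entropy of a change point).** Let $\mu\ne\mu'$ be laws on a finite set. Let $(\xi_i)_{i\in\mathbb Z}$ be independent, with law $\mu$ for $i\le0$ and $\mu'$ for $i\ge1$. Put $R_0=1$ and, for $k\ge1$,
$$R_k=\prod_{i=1}^k\frac{\mu(\xi_i)}{\mu'(\xi_i)},\qquad R_{-k}=\prod_{i=1-k}^{0}\frac{\mu'(\xi_i)}{\mu(\xi_i)}.$$
Define $\kappa(\mu,\mu'):=\mathbb E\log\sum_{k\in\mathbb Z}R_k$. For a family $\mu=(\mu_s)_{s\in\mathcal S}$, define
$$\overline\kappa(\mu):=\sum_{s,u:\,\mu_s\ne\mu_u}\nu_{su}\,\kappa(\mu_s,\mu_u).$$

The constant $\kappa$ is finite, because $\mathbb E\sqrt{R_k}=(\sum\sqrt{\mu\mu'})^{|k|}$ and
$$\log\Big(1+\sum_jr_j\Big)\le\sum_j\min(r_j,\sqrt{r_j})\qquad(r_j\ge0).\tag{2.1}$$

**Theorem 2.2.** *Let $(\mu_s)$ be any laws on a finite set. Given $S$, let the $\xi_i$ be independent with laws $Z_i:=\mu_{S_i}$. Then $\lim_n\frac1nH(Z^n|\xi^n)=p\,\overline\kappa(\mu)+o(p)$. Equivalently,*
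$$h(\xi)=\sum_s\pi_sH(\mu_s)+h(Z)-p\,\overline\kappa(\mu)+o(p).$$

Let $P^*$ attain $C^*$, and put $J_s:=P^*\otimes W_s$ and $Q^*_s:=P^*W_s$. By the Kuhn–Tucker conditions [4, Theorem 4.5.1], the function
$$g^*(x):=C^*-\sum_s\pi_sD(W_s(\cdot|x)\|Q_s^*)$$
is nonnegative and vanishes on the support of $P^*$. Let $\mathcal X^*:=\{g^*=0\}$.

**Assumption (A).** The laws $J_s$ are pairwise distinct. For at least one state $s$, the rows $W_s(\cdot|x)$, $x\in\mathcal X^*$, are linearly independent.

This holds, for instance, for all binary-input channels with distinct $W_s$ and $C^*>0$.

**Theorem 2.3.** *Assume (A), and let $Z_i:=Q^*_{S_i}$. Then*
$$C(p)=C^*-\big(h(S)-h(Z)\big)-p\big(\overline\kappa(Q^*)-\overline\kappa(J)\big)+o(p).$$
*Independent inputs with law $P^*$ achieve the capacity up to $o(p)$.*

If the $Q_s^*$ are distinct, then $h(S)=h(Z)$. In general, $H(Z_1|S_0)\le h(Z)\le H(Z_1|Z_0)$ gives
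$$h(S)-h(Z)=pL\sum_{s\ne u:\,Q_s^*=Q_u^*}\nu_{su}+O(p).$$
Only the transitions that leave the output law unchanged cost a logarithm. When all the $Q_s^*$ coincide, $h(Z)=0$, as in the next statement.

**Corollary 2.4 (Gilbert–Elliott channel).** *Let the $W_s$ be binary symmetric, with distinct Bernoulli noise laws $\mu_s$. Then*
$$C(p)=\log2-\sum_s\pi_sH(\mu_s)-p\sum_{(s,u)\text{ edge}}\nu_{su}\Big(\log\frac1{pA_{su}}+1-\kappa(\mu_s,\mu_u)\Big)+o(p).$$

### 2.2 Asymptotics of the loss with feedback

#### 2.2.1 Heuristics

Let $Q_s$ be the capacity-achieving output law of $W_s$. Put
$$g_s(x):=C_s-D(W_s(\cdot|x)\|Q_s)\ge0,\qquad \mathcal X_s:=\{g_s=0\}.$$
For every input law $P$,
$$C_s-I(P,W_s)=\sum_xP(x)g_s(x)+D(PW_s\|Q_s).\tag{2.2}$$

After a transition from $s$ to $u$, the transmitter needs a log-likelihood ratio of about $L$ to be sure of it. It need not wait that long to react. In state $s$ nothing is lost as long as the inputs lie in $\mathcal X_s$ and the outputs are i.i.d. with law $Q_s$. The transmitter can thus switch to another law $P$ on $\mathcal X_s$ after a mild suspicion, and offset this on the other input histories compatible with the same outputs.

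This works as long as the outputs do not reveal the switch. Evidence for the transition must therefore accumulate at the transmitter at least as fast as it does in the outputs alone.

#### 2.2.2 Notations and definitions

**Assumption (B).**

1. All the $W_s(y|x)$ are positive.
2. For each $s$, the rows $W_s(\cdot|x)$, $x\in\mathcal X_s$, are linearly independent. The capacity-achieving input $P_s$, which is then unique, has support $\mathcal X_s$.
3. For all $s$ and all $u\ne v$, the ratio $W_u(y|x)/W_v(y|x)$ on $\mathcal X_s\times\mathcal Y$ is not a function of $y$ alone.

Assumption (B) holds on an open dense set of families $(W_s)$, see the Appendix.

**Definition 2.5 (Covert inputs and cost of a transition).** For $s\ne u$, let $\chi_{su}:=\mathbf 1_{\{Q_s\ne Q_u\}}$ and
$$d_{su}(P):=\sum_xP(x)D(W_u(\cdot|x)\|W_s(\cdot|x)),\qquad G_{su}(P):=d_{su}(P)-D(PW_u\|Q_s),$$
$$\varphi_{su}(P):=\sum_xP(x)g_u(x)+\chi_{su}D(PW_u\|Q_u).$$
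The set of covert inputs is $\mathcal F_{su}:=\{P:\ P(\mathcal X_s)=1,\ G_{su}(P)\ge0\}$. Define
$$\gamma_{su}:=1-\chi_{su}+\min_{P\in\mathcal F_{su}}\frac{\varphi_{su}(P)}{d_{su}(P)},\qquad \Gamma:=\sum_{s\ne u}\nu_{su}\gamma_{su}.$$

When $Q_s\ne Q_u$, (2.2) gives $\gamma_{su}=\min_{\mathcal F_{su}}(C_u-I(P,W_u))/d_{su}(P)$.

The function $G_{su}$ is concave. Moreover $G_{su}(P_s)>0$, by (B3) and the equality case of the data processing inequality. Hence $\mathcal F_{su}$ is nonempty, convex and compact. Also $d_{su}>0$ on $\mathcal F_{su}$. Indeed, $d_{su}(P)=0$ would give $PW_s=PW_u=Q_s$, so that $P=P_s$ by (B2), whereas $d_{su}(P_s)>0$.

#### 2.2.3 Asymptotic results

**Theorem 2.6.** *Assume (B).*

*(i) As $p\to0$,*
$$C_{\rm fb}(p)=\overline C-(\Gamma+o(1))\,p\log(1/p).$$

*(ii) Suppose that every edge $(s,u)$ satisfies $Q_s\ne Q_u$, $\mathcal X_s=\mathcal X_u$ and $D(Q_u\|Q_s)<d_{su}(P_u)$. Then $\overline C-C_{\rm fb}(p)=O(p)$. If the $P_s$ are not all equal, this order is exact.*

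**Remark 2.7.**

1. **When the logarithm is present.** We have $\Gamma=0$ exactly when $Q_s\ne Q_u$ and $P_u\in\mathcal F_{su}$ on every edge. By irreducibility, $\Gamma>0$ whenever the sets $\mathcal X_s$ are not all equal.

2. **Adaptation without a logarithmic cost.** Take binary alphabets and two states, with $(W_s(1|0),W_s(1|1))$ equal to $(a,\frac12)$ and $(\frac12,1-a)$. As $a\to0$, $P_1(1)\to\frac25$ and $P_2(1)\to\frac35$. The divergences between $Q_1$ and $Q_2$ stay bounded, while $d_{su}(P_u)\to\infty$. For small $a$ the loss is therefore of order $p$, and the same holds for all nearby channels.

3. **The covertness constraint can bind.** Take instead $(a,100a)$ and $(5a,200a)$. For a state $(\alpha a,\beta a)$, the Kuhn–Tucker conditions give $Q(1)\sim qa$ as $a\to0$, where $\log q=\frac{\beta\log\beta-\alpha\log\alpha}{\beta-\alpha}-1$. It follows that $D(Q_2\|Q_1)/a\to17.61\ldots$ and $d_{12}(P_2)/a\to17.50\ldots$. Thus $\Gamma>0$ for small $a$, although both states use both letters.

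4. **Scope.** We do not treat channels that violate (A) or (B), and we do not identify the constant in part (ii).

## 3. An identity for the rate loss

We write $S=(S_0,\dots,S_n)$, $X=X^n$ and $Y=Y^n$. The limit $n\to\infty$ is taken first, and terms that are bounded in $n$ for fixed $p$ are omitted. The positive constants $c,K$ may change from line to line. They do not depend on $p$, $n$ or the input. Lengths such as $L^2$ are rounded up.

We use that relative entropy is convex, and that it is superadditive over disjoint sets of coordinates when the reference measure is a product. We also use the Donsker–Varadhan inequality
$$\mathbb E_\lambda f\le D(\lambda\|\lambda')+\log\mathbb E_{\lambda'}e^f.\tag{3.1}$$
For an event $F$, it gives
$$\lambda(F)\le D(\lambda\|\lambda')+2\lambda'(F),\qquad \lambda(F)\log\frac1{\lambda'(F)}\le D(\lambda\|\lambda')+\log2.\tag{3.2}$$
Finally, the type $\widehat Q_k$ of $k$ independent samples from $Q$ satisfies
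$$\mathbb E\exp\big(kD(\widehat Q_k\|Q)\big)\le(k+1)^{|\mathcal Y|}.\tag{3.3}$$

This section covers both settings. With feedback, let $\Delta:=n\overline C-I(X\to Y)$. Without feedback, let $\Delta:=nC^*-I(X\to Y)$, and read $(Q^*_s,g^*)$ for $(Q_s,g_s)$.

**Lemma 3.1.** *Let $U$ be a function of $S$ that determines $(Q_{S_i})_{1\le i\le n}$. Put $\mathcal D(U):=\mathbb E\,D\big(\mathrm{law}(Y|U)\,\|\,\bigotimes_iQ_{S_i}\big)$. Then*
$$\Delta=\sum_{i=1}^n\mathbb E\,g_{S_i}(X_i)+\mathcal D(U)+I(S;X,Y)-I(U;Y).\tag{3.4}$$

The proof is in the Appendix. Taking $U=S$ gives
$$\sum_i\mathbb E\,g_{S_i}(X_i)+\mathcal D(S)\le\Delta.\tag{3.5}$$

For a window length $N\le L^4$, let $E_t^{su}:=\{S_t=s,\ S_{t+1}=\dots=S_{t+N}=u\}$, where $u=s$ is allowed. Let $\mathbb P_t^{su}$ be the law conditioned on this event. Let $\lambda_t^{su}$ be the law of $(Y_{t+1},\dots,Y_{t+N})$ under $\mathbb P_t^{su}$. Put
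$$\beta_t^s:=\mathbb E_t^{ss}\sum_{i=t+1}^{t+N}g_s(X_i)+D(\lambda_t^{ss}\|Q_s^{\otimes N}).$$

**Lemma 3.2.** *If $\Delta=O(npL)$, then $\frac1n\sum_t\beta_t^s=O(NpL)$ for every $s$.*

*Proof.* The windows with $t$ in one residue class modulo $N$ are disjoint. By superadditivity, convexity and (3.5), the sum of $\mathbb P(E_t^{ss})\beta_t^s$ over such a class is at most $\Delta$. Moreover $\mathbb P(E_t^{ss})\to\pi_s$. ∎

## 4. First-order expansion without feedback (Theorems 2.2 and 2.3)

In this section $X$ is independent of $S$. Let $\ell:=\sqrt L$. We call the input *locally i.i.d.* if
$$\frac1n\sum_t\big\|\mathrm{law}(X_{t+1},\dots,X_{t+2\ell})-(P^*)^{\otimes2\ell}\big\|\le p^{1/3}.\tag{4.1}$$

**Lemma 4.1.** *Under (A), an input with $\Delta=O(npL)$ is locally i.i.d. for small $p$.*

*Proof.* Take $N=2\ell$ and the state $s$ given by (A). Let $\omega$ be the law of the inputs in the window $(t,t+N]$, and $\omega'$ its restriction to $(\mathcal X^*)^N$. Then $\|\omega-\omega'\|\le K\beta_t^s$. By Pinsker's inequality, $\|\omega W_s^{\otimes N}-(Q_s^*)^{\otimes N}\|\le\sqrt{2\beta^s_t}$.

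The map $P\mapsto PW_s$ on signed measures on $\mathcal X^*$ has a linear left inverse. The $N$-th tensor power of this inverse has $\ell^1$ operator norm at most $K^N$. Hence
$$\|\omega-(P^*)^{\otimes N}\|\le K^N\big(\beta_t^s+\sqrt{\beta_t^s}\big).$$
Since $K^N=p^{-o(1)}$, Lemma 3.2 and Jensen's inequality bound the average over $t$ by $p^{1/2-o(1)}$. ∎

In the next two lemmas, the input is locally i.i.d. and $Y_i$ has law $V_{S_i}(\cdot|X_i)$, for a family of channels $(V_s)$.

**Lemma 4.2.** *Suppose that any two of the $V_s$ are either equal or different at a letter of the support of $P^*$. With $Z_i:=V_{S_i}$,*
$$H(Z|X,Y)\le np\big(\overline\kappa(P^*\otimes V)+o(1)\big).$$

*Proof.* **Step 1: reduction to one transition.** Cut time into blocks of length $N=L^4$. It suffices to bound the entropy of $Z$ on each block, given the inputs and outputs of that block and the state just before it. Label the block $1,\dots,N$, and fix its input word $x$ and the initial state $s$.

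The chain $S$ jumps at least twice in the block with probability $O(p^2N^2)$. Revealing whether it does, and the path if so, costs $o(pN)$. Otherwise $Z$ follows either the constant path $\varnothing$ or a path $(\tau,b)$, with $0\le\tau<N$. The latter equals $V_s$ up to time $\tau$ and $b\ne V_s$ afterwards.

Let $f_\varnothing$ and $f_{\tau,b}$ be the corresponding likelihoods of the outputs. Apply Gibbs' inequality with weights proportional to $f_\varnothing$ and $pf_{\tau,b}$. The remaining entropy is at most
$$e_\varnothing+\sum_\tau\sum_{u:\,V_u\ne V_s}pA_{su}\,e_{\tau,V_u},$$
where
$$e_\varnothing=\mathbb E_\varnothing\log\Big(1+p\sum_{\tau,b}\frac{f_{\tau,b}}{f_\varnothing}\Big),\qquad e_{\tau,b}=\mathbb E_{\tau,b}\log\frac{p^{-1}f_\varnothing+\sum_{\tau',b'}f_{\tau',b'}}{f_{\tau,b}}.$$
Likelihood ratios have mean at most $1$. Thus $e_\varnothing=O(pN)$ and $e_{\tau,b}=O(L)$ for every $x$.

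**Step 2: negligible terms.** Call $x$ *good* if every $L^{1/4}$ consecutive letters of $x$ include the whole support of $P^*$. By (4.1), the expected fraction of blocks that are not good is at most $N(Ke^{-cL^{1/4}}+p^{1/3})=o(1/L)$. These blocks contribute $o(np)$. So do the values of $\tau$ within $2L^2$ of an end of their block.

Let $x$ be good, and let $z,z'$ be paths that are constant and different on a common interval of length $k$. Then
$$\mathbb E_z\sqrt{f_{z'}/f_z}\le Ke^{-ck/L^{1/4}}.$$
Indeed, the left side is a product of Bhattacharyya coefficients, and one in every $L^{1/4}$ of them on that interval is bounded away from $1$. By (2.1),
$$e_\varnothing\le KpL^2+KNe^{-cL^{7/4}}=o(pN).$$

Now let $2L^2\le\tau\le N-2L^2$. In $e_{\tau,b}$, discard every term except those with $b'=b$ and $|\tau'-\tau|\le\ell$. A path with $b'\ne b$ is constant and different from $b$ on one half of $(\tau,N]$. By (2.1), the error is therefore at most
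$$Kp^{-1/2}e^{-cL^{7/4}}+KNe^{-cL^{1/4}}=o(1).$$

**Step 3: the main term.** What remains of $e_{\tau,V_u}$ lies in $[0,\log(2\ell+1)]$ and depends on only $2\ell$ letters of $x$. For i.i.d. letters its mean is at most $\kappa(P^*\otimes V_s,P^*\otimes V_u)$. Summing over $\tau$ and over the blocks with (4.1) proves the lemma. ∎

**Lemma 4.3.** *Let $\mu_s:=P^*V_s$ and $Z_i:=\mu_{S_i}$. Suppose that $V_s(\cdot|x)\ll\mu_s$ for all $s,x$. Let $\mathbb Q$ be the law of $(Z,Y)$ under i.i.d. inputs with law $P^*$. Then*
$$\mathbb E[-\log\mathbb Q(Z|Y)]\ge np\big(\overline\kappa(\mu)-o(1)\big).$$

*Proof.* Fix $k$. Say that a path $z$ jumps at $t$ if $z_t\ne z_{t+1}$. Let $T'(z)$ be the set of jumps of $z$ in $[3k,n-3k]$ that have no other jump of $z$ within distance $3k$. For a state path $\sigma$ that induces $z$, let $T(\sigma)\subset T'(z)$ consist of those with no other jump of $\sigma$ within distance $3k$.

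For $t\in T'(z)$, let $F_t=\sum_{|j|\le k}R_j$ be computed as in Definition 2.1, from the laws $(z_t,z_{t+1})$ and the sample $(Y_{t+i})_i$. Almost surely $1\le F_t\le K_k$, for a constant $K_k$.

Move each jump $t\in T(\sigma)$ by some $j_t\in[-k,k]$. Each move multiplies the prior probability of the path by at least $(1-Kp)^k$, and its likelihood under i.i.d. inputs by $R_{j_t}$. The order of the jumps is preserved. Given $z$, the new path therefore determines the displacements, and hence $\sigma$. It follows that
$$\frac1{\mathbb Q(z|Y)}\ge\sum_\sigma\mathbb P(S=\sigma|Z=z)\prod_{t\in T(\sigma)}(1-Kp)^kF_t.$$
Take logarithms and apply Jensen's inequality. Since $\mathbb E|T'(Z)|=O(np)$ and $\mathbb E|T'(Z)\setminus T(S)|=O_k(np^2)$, we get
$$\mathbb E[-\log\mathbb Q(Z|Y)]\ge\mathbb E\sum_{t\in T(S)}\log F_t-O_k(np^2).$$
By (4.1), the right side is $np(\overline\kappa_k+o(1))$, where $\overline\kappa_k$ is $\overline\kappa(\mu)$ with the sums restricted to $|j|\le k$. Finally $\overline\kappa_k\uparrow\overline\kappa(\mu)$ as $k\to\infty$. ∎

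*Proof of Theorem 2.2.* Apply Lemmas 4.2 and 4.3 with a one-letter input alphabet. In that case $\mathbb Q$ is the true law, so they give matching bounds on $H(Z|\xi)$. ∎

*Proof of Theorem 2.3.* With $U=Z$, identity (3.4) reads
$$\Delta=\sum_i\mathbb E\,g^*(X_i)+H(S)-H(Z)+\big(\mathcal D(Z)+H(Z|Y)\big)-H(S|X,Y).$$
For i.i.d. inputs with law $P^*$, the first term and $\mathcal D(Z)$ vanish. Theorem 2.2, applied to $(Q^*_s)$ and to $(J_s)$, gives
$$\Delta=H(S)-H(Z)+np\big(\overline\kappa(Q^*)-\overline\kappa(J)+o(1)\big).\tag{4.2}$$

An optimal input thus has $\Delta=O(npL)$, and it is locally i.i.d. by Lemma 4.1. Lemma 4.2 gives $H(S|X,Y)\le np(\overline\kappa(J)+o(1))$. Since $\mathcal D(Z)=D(\mathrm{law}(Z,Y)\|\mathbb Q)$, the chain rule gives
$$\mathcal D(Z)+H(Z|Y)=D(\mathrm{law}(Y)\|\mathbb Q_Y)+\mathbb E[-\log\mathbb Q(Z|Y)].$$
Lemma 4.3 applies because $g^*\ge0$ forces $W_s(\cdot|x)\ll Q_s^*$. Hence the right side of (4.2) is a lower bound on $\Delta$ for the optimal input. ∎

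## 5. Asymptotics of the loss with feedback (Theorem 2.6)

### 5.1 Lower bound on the loss

We show that $\Delta\ge npL(\Gamma-o(1))$ for every input. We may assume that $\Delta\le(\Gamma+1)npL$. Take windows of length $N=L^{3/2}$, and call $t$ *regular* if $\beta_t^s\le pL^4$ for all $s$. By Lemma 3.2, all but a fraction $o(1)$ of the times are regular.

**Lemma 5.1.** *For every edge $(s,u)$, uniformly over regular $t$,*
$$\Phi_t^{su}:=\mathbb E_t^{su}\sum_{i=t+1}^{t+N}g_u(X_i)+\chi_{su}D(\lambda_t^{su}\|Q_u^{\otimes N})\ge\Big(\min_{\mathcal F_{su}}\frac{\varphi_{su}}{d_{su}}-o(1)\Big)L.$$

*Proof.* Drop the indices $s,u$ from $d,G,\varphi,\chi,\mathcal F$. Write $\mathbb P^0=\mathbb P_t^{ss}$ and $\mathbb P^1=\mathbb P_t^{su}$, and label the window $1,\dots,N$. By the Markov property, the history before the window has the same law under both measures. Let
$$\Lambda_k:=\sum_{i\le k}\log\frac{W_u(Y_i|X_i)}{W_s(Y_i|X_i)}.$$
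For every event $F$ determined by the inputs and outputs up to step $k$,
$$\mathbb P^1(F,\ \Lambda_k\le j)\le e^j\,\mathbb P^0(F).\tag{5.1}$$

**Step 1: typical behavior.** Let $\widehat P_k$ and $\widehat Q_k$ be the types of the first $k$ inputs and outputs, and $n_k(x,y)$ the pair counts. Under $\mathbb P^1$, the process $n_k-k\widehat P_k\otimes W_u$ is a martingale with bounded increments. By Doob's inequality, its norm stays below $L^{0.9}$ up to time $N$ on an event $\Omega$ of probability $1-o(1)$. On $\Omega$, (B1) gives, for all $k\le N$ and $Q\in\{Q_s,Q_u\}$,
$$\Lambda_k=k\,d(\widehat P_k)+O(L^{0.9}),\qquad kD(\widehat Q_k\|Q)=kD(\widehat P_kW_u\|Q)+O(L^{0.9}).\tag{5.2}$$
Fix $\varepsilon\in(0,1)$ and let
$$T:=N\wedge\min\{k:\ k\,d(\widehat P_k)\ge(1-\varepsilon)L\}.$$
Then $T\ge c(1-\varepsilon)L$ and $T\,d(\widehat P_T)\le(1-\varepsilon)L+O(1)$. On $\Omega$, we have $|\Lambda_T|\le(1-\varepsilon/2)L$.

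**Step 2: the input is covert up to time $T$.** Under $\mathbb P^0$, a letter outside $\mathcal X_s$ is used with probability $O(pL^4)$. Apply (5.1) on each event $\{T=k\}$. The $\mathbb P^1$-probability that $\Omega$ holds and such a letter is used by time $T$ is $O(p^{\varepsilon/2}L^4)$.

Next, (5.1), (3.2) and (3.3) give
$$\mathbb P^1\big(\Lambda_k\le j,\ kD(\widehat Q_k\|Q_s)\ge j+L^{0.9}\big)\le e^jpL^4+2(k+1)^{|\mathcal Y|}e^{-L^{0.9}}.$$
The sum of these bounds over $k\le N$ and integers $|j|\le(1-\varepsilon/2)L+1$ tends to $0$. Take $k=T$ and $j=\lceil\Lambda_T\rceil$, and use (5.2). With $\mathbb P^1$-probability $1-o(1)$,
$$\widehat P_T(\mathcal X_s)=1\quad\text{and}\quad G(\widehat P_T)\ge-O(L^{-0.1}).$$
By compactness, $\widehat P_T$ is then within $o(1)$ of $\mathcal F$. Since $d$ is bounded below on $\mathcal F$, it follows that $T=O(L)<N$. Hence $T\,d(\widehat P_T)\ge(1-\varepsilon)L$.

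**Step 3: the cost.** With probability $1-o(1)$, (5.2) now gives
$$\sum_{i\le T}g_u(X_i)+\chi\,TD(\widehat Q_T\|Q_u)=T\varphi(\widehat P_T)+O(L^{0.9})\ge(1-\varepsilon)\Big(\min_{\mathcal F}\frac\varphi d-o(1)\Big)L.$$
The left side is always nonnegative. By (3.1) and (3.3),
$$\mathbb E^1\max_{k\le N}kD(\widehat Q_k\|Q_u)\le D(\lambda_t^{su}\|Q_u^{\otimes N})+O(\log N).$$
Take expectations and let $\varepsilon\to0$. ∎

**Lemma 5.2.** *We have $H(S|X,Y)=o(npL)$.*

*Proof.* The laws $P_s\otimes W_s$ are distinct by (B3). Let $\widehat S_t$ be the state for which this law is closest to the joint type on $(t,t+N]$. Fix a small $\eta>0$. Under $\mathbb P_t^{ss}$, by (3.2) and Azuma's inequality, the following hold except with probability $K\beta_t^s+Ke^{-cN}$:

- all inputs of the window lie in $\mathcal X_s$;
- $\|\widehat Q_N-Q_s\|\le\eta$;
- $\|n_N/N-\widehat P_N\otimes W_s\|\le\eta$.

By (B2), they imply $\|\widehat P_N-P_s\|\le K\eta$, and hence $\widehat S_t=s$. The window contains a jump with probability $O(pN)$. By Lemma 3.2, the average of $\mathbb P(\widehat S_t\ne S_t)$ over $t$ is $O(pL^{5/2})$.

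Choose a residue class modulo $L^4$ on which the same average bound holds. By Fano's inequality, the states at these times have total entropy $O(nL^{-4}\cdot pL^{7/2})$ given $(X,Y)$. Given two consecutive such states, the path between them has entropy $O(pL^4\log L)$. Indeed, it is determined by at most one jump time, except with probability $O(p^2L^8)$. Thus $H(S|X,Y)=O(np\log L)$. ∎

To conclude, let $U_t$ be a blank symbol if $Q_{S_t}=Q_{S_{t+1}}$. Otherwise let $U_t$ record $S_t$, $S_{t+1}$, and whether $S$ is constant on $(t,t+N]$. Put $U=(S_0,(U_t)_t)$. By subadditivity of entropy,
$$I(U;Y)\le H(U)\le npL\sum\nu_{su}\chi_{su}+O(np).$$

The windows for which some $E_t^{su}$ with $s\ne u$ occurs are disjoint. When $\chi_{su}=1$, the event $E_t^{su}$ is determined by $U$. Superadditivity and convexity therefore give
$$\sum_i\mathbb E\,g_{S_i}(X_i)+\mathcal D(U)\ge\sum_t\sum_{(s,u)\text{ edge}}\mathbb P(E_t^{su})\,\Phi_t^{su},$$
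where $\mathbb P(E_t^{su})\sim p\nu_{su}$. By Lemma 5.2, $I(S;X,Y)=npL(\sum\nu_{su}-o(1))$. Inserting these three estimates and Lemma 5.1 in (3.4) yields $\Delta\ge npL(\Gamma-o(1))$.

### 5.2 Upper bound on the loss

Fix $\varepsilon\in(0,1)$. For $s\ne u$, mix a minimizer in Definition 2.5 with a small multiple of $P_s$. By concavity of $G_{su}$, this gives a law $P_{su}$ with support $\mathcal X_s$ such that
$$G_{su}(P_{su})>0,\qquad \frac{\varphi_{su}(P_{su})}{d_{su}(P_{su})}\le\min_{\mathcal F_{su}}\frac{\varphi_{su}}{d_{su}}+\varepsilon.$$
Put $r_{su}:=(1+\varepsilon)L/d_{su}(P_{su})$. Constants may now depend on $\varepsilon$, except in terms written $O(\varepsilon)$.

#### 5.2.1 The strategy

Cut time into *frames* of length $N=L^4$. Each frame has a *reference state* $s$, arbitrary for the first frame. The transmitter has three modes and starts each frame in the first one.

- **Watch.** It runs a *round* of $k_0$ steps, drawing $X_i$ from a law $\widetilde P_i$ defined below. If the joint type of the round is within $\eta$ of $P_s\otimes W_u$ for some $u\ne s$, it starts a probe of $u$. Otherwise it starts a new round.
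- **Probe of $u$.** It draws i.i.d. inputs from $P_{su}$. Let $n_k$ be the pair counts of the first $k$ steps of the probe. The probe is abandoned, and a new round starts, at the first $k$ with $\|n_k-kP_{su}\otimes W_u\|>\eta k+m$. If the probe survives $r_{su}$ steps, the transmitter commits to $u$.
- **Committed to $u$.** It draws i.i.d. inputs from $P_u$ until the frame ends, and $u$ becomes the next reference state.

Without a commitment, the reference state is kept. Let $K_0:=-\log\min_{s,x,y}W_s(y|x)$. The constants are independent of $p$ and are chosen in the following order.

1. Take $\zeta>0$ with $G_{su}(P)\ge3\zeta$ for all $s\ne u$ and $P\in\{P_s,P_{su}\}$.
2. Take $\eta\in(0,\varepsilon)$ with $2K_0\eta\le\zeta$ and $(1+\varepsilon)(1-K_0\eta/d_{su}(P_{su}))\ge1+\varepsilon/2$. Require also $\|P\otimes W_v-P\otimes W_{v'}\|\ge6\eta$ for all these $P$ and all $v\ne v'$, which (B3) allows.
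3. Take $m$ so large that a probe of $u$ run in state $u$ is never abandoned with probability at least $1/2$.
4. Take $\delta>0$ smaller than every positive $P_s(x)$, with $(1-\delta)^{-1}\le e^\zeta$ and $2\delta/(1-\delta)\le\eta/2$.
5. Take $k_0$ so large that $|\mathcal S|e^{2K_0m-\zeta k_0}\le\delta(1-e^{-2\zeta})$. Require also that a round run in state $u\ne s$, with input laws within $\eta/2$ of $P_s$, starts a probe of $u$ with probability at least $1/2$. This is possible by Azuma's inequality.

To define $\widetilde P_i$, consider an *auxiliary system*. Its state is $s$ throughout the frame, and its transmitter follows the rules above, except that it uses $\widetilde P_i$ also when committed. Let $a_{i,u}$ be the probability, in this system, that step $i$ belongs to a probe of $u$, given the earlier outputs $y^{i-1}$ of the frame. With $a_i:=\sum_ua_{i,u}$, define recursively
$$\widetilde P_i:=\frac{P_s-\sum_ua_{i,u}P_{su}}{1-a_i}.\tag{5.3}$$
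The real transmitter uses this same function of $y^{i-1}$.

**Lemma 5.3.** *We have $a_i\le\delta$ for all $i$ and $y^{i-1}$. Hence $\widetilde P_i$ is a law on $\mathcal X_s$ within $\eta/2$ of $P_s$. In the auxiliary system the outputs are i.i.d. with law $Q_s$, and a commitment occurs with probability $O(Np^{1+\varepsilon/2})$.*

*Proof.* Let $P\in\{P_s,P_{su}\}$. Let $(x,y)$ be words of length $k$ whose pair counts are within $b$ of $kP\otimes W_u$. Then
$$\prod_j\frac{W_s(y_j|x_j)}{W_u(y_j|x_j)}\le e^{-kd_{su}(P)+K_0b},\qquad \prod_j\frac{PW_u(y_j)}{Q_s(y_j)}\le e^{kD(PW_u\|Q_s)+K_0b}.\tag{5.4}$$
Summing over such $x$ gives, for every $y$,
$$\sum_x\prod_jP(x_j)W_s(y_j|x_j)\le e^{-kG_{su}(P)+2K_0b}\,Q_s^{\otimes k}(y).\tag{5.5}$$

We argue by induction on $i$. Suppose that $a_j\le\delta$ for $j<i$ and that $Y^{i-1}$ is i.i.d. with law $Q_s$. If step $i$ belongs to a probe of $u$, it is preceded by $k\ge0$ surviving steps of that probe, and before them by the round that started it.

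We bound the joint probability of this event and of $y^{i-1}$. The steps before the round contribute at most the $Q_s$-probability of their outputs. To the round, apply $\widetilde P_j\le P_s/(1-\delta)$ and (5.5) with $b=\eta k_0$. To the probe, apply (5.5) with $b=\eta k+m$. Dividing by $Q_s^{\otimes(i-1)}(y^{i-1})$ gives
$$a_i\le|\mathcal S|\sum_{k\ge0}(1-\delta)^{-k_0}e^{-2\zeta k_0}\,e^{-2\zeta k+2K_0m}\le\delta.$$
By (5.3), the law of $X_i$ given $Y^{i-1}$ is exactly $P_s$. Thus $Y_i$ has conditional law $Q_s$, which completes the induction.

By the first bound in (5.4) and the choice of $\eta$, a given probe survives $r_{su}$ steps with probability $O(p^{1+\varepsilon/2})$. A union bound over starting times ends the proof. ∎

#### 5.2.2 The loss along a fixed state path

Fix the reference state $s$ and a state path $\sigma$ in the frame. Let $M_\sigma$ be the law of the outputs and $Q_\sigma:=\bigotimes_iQ_{\sigma_i}$. Define
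$$\rho(\sigma):=\sum_i\big[C_{\sigma_i}+\mathbb E_\sigma H(W_{\sigma_i}(\cdot|X_i))\big]-H(M_\sigma)=\sum_i\mathbb E_\sigma g_{\sigma_i}(X_i)+D(M_\sigma\|Q_\sigma).$$
By the chain rule, $\rho(\sigma)$ is a sum of nonnegative terms, one for each step. By convexity and (2.2), the term of step $i$ is at most
$$\mathbb E_\sigma\big[C_{\sigma_i}-I(P^{(i)},W_{\sigma_i})\big],\tag{5.6}$$
where $P^{(i)}$ is the law from which $X_i$ is drawn. In particular $\rho(\sigma)=O(N)$.

Let $\bar s$ be the constant path. Along it, the real and auxiliary systems agree until a commitment, and use only letters of $\mathcal X_s$ until then. Also $D(M_{\bar s}\|Q_{\bar s})\le K_0N\|M_{\bar s}-Q_{\bar s}\|$, because $|\log(M_{\bar s}/Q_{\bar s})|\le K_0N$. Lemma 5.3 therefore gives, for small $p$,
$$\|M_{\bar s}-Q_{\bar s}\|\le p,\qquad\rho(\bar s)\le p.\tag{5.7}$$

Now let $\sigma=(\tau,u)$ equal $s$ up to time $\tau\in[0,N)$ and $u\ne s$ afterwards. Call a probe *successful* if it is a probe of $u$ that is never abandoned. There is at most one. Let $\Theta_1$ count the steps after $\tau$ spent in rounds or in unsuccessful probes. Let $\Theta_2$ count the steps up to $\tau$ spent in the successful probe.

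**Lemma 5.4.** *Uniformly in $\tau$, we have $\mathbb E_\sigma[\Theta_1+\Theta_2]=O(1)$, and a commitment to a state other than $u$ has probability $O(Np^c)$. Moreover,*
$$\rho(\sigma)\le r_{su}\big(C_u-I(P_{su},W_u)\big)+O(1).\tag{5.8}$$

*Proof.* Condition on the history at the start of a probe of some state $v$. If the probe survives $k$ steps, its counts on any subinterval of length $k'$ are within $2\eta k+2m$ of $k'P_{sv}\otimes W_v$. Suppose that $k'\ge k/2$ and that the state is constant and different from $v$ on the subinterval. Then the counts deviate from their mean by at least $\eta k-2m$. By Hoeffding's inequality this has probability at most $Ke^{-ck}$.

Consequently, the length of a probe of $v\ne u$ has an exponential tail. So does the number of steps that a probe of $u$ makes up to time $\tau$. Summing over starting times gives the bound on wrong commitments and $\mathbb E_\sigma\Theta_2=O(1)$.

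Suppose a probe of $u$ is abandoned at its step $k$. Then either it made more than $\eta k/4$ steps up to time $\tau$, or its counts deviate from their mean by at least $\eta k/2$. Both events have probability at most $Ke^{-ck}$. Hence any probe is unsuccessful and longer than $k$ with conditional probability at most $Ke^{-ck}$.

Summing over starting times, a probe in progress at time $\tau$ contributes $O(1)$ to $\mathbb E_\sigma\Theta_1$. Each round, together with the probe it may start, also contributes $O(1)$. Each complete round lying after $\tau$ starts a successful probe with conditional probability at least $1/4$. Thus $\mathbb E_\sigma\Theta_1=O(1)$.

Without a wrong commitment, time $\tau$ is followed by $\Theta_1$ steps, then by $r_{su}-\Theta_2$ steps with input law $P_{su}$, and then by steps with input law $P_u$, as far as the frame allows. Apply (5.6) to the steps after $\tau$. The earlier steps contribute at most $\rho(\bar s)$. This gives (5.8). ∎

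#### 5.2.3 End of the proof of Theorem 2.6 (i)

**Step 1: reduction to one frame.** By (A.1) in the Appendix,
$$I(X\to Y)\ge H(Y)-\sum_i\mathbb EH(W_{S_i}(\cdot|X_i))-H(S).$$
Bound $H(Y)$ from below by conditioning the outputs of each frame on all earlier states, inputs and outputs. This gives
$$\Delta\le\sum_{\text{frames}}\big(\mathbb E\rho(\sigma)+H(\sigma|Y_{\rm frame})\big).\tag{5.9}$$
Here $\sigma$ is the random state path of the frame. The entropy is also conditioned on the reference state and on the true state just before the frame. Call the frame *aligned* if these two agree.

By Lemmas 5.3 and 5.4, an aligned frame is followed by a misaligned one with probability at most
$$O(p)+p\sum_{\tau,u}A_{su}\,\mathbb P_{(\tau,u)}(\Theta_1\ge N-\tau-r_{su})=O(pL).$$
By Lemma 5.4 with $\tau=0$, a misaligned frame is followed by an aligned one with probability $1-o(1)$, and it contributes $O(L)$ to (5.9). Misaligned frames thus have frequency $O(pL)$, and they contribute $O(npL^2/N)=o(np)$ in total. Paths with two or more jumps contribute $O(np^2N^2)$ through $\rho$.

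**Step 2: the entropy term.** Consider an aligned frame with reference state $s$, and let $M:=\mathbb E M_\sigma$. Then
$$H(\sigma|Y_{\rm frame})=H(\sigma)-\mathbb ED(M_\sigma\|M),\qquad H(\sigma)=pNL\sum_{u\ne s}A_{su}+O(pN).$$
Let $\theta_{su}:=1$ if $\chi_{su}=1$, and $\theta_{su}:=D(P_{su}W_u\|Q_s)/d_{su}(P_{su})<1$ otherwise. We claim that, for $\sigma=(\tau,u)$ with $\tau\le N-2L^2$,
$$D(M_\sigma\|M)\ge(\theta_{su}-O(\varepsilon)-o(1))L.\tag{5.10}$$
By (5.7), $M(F)\le Q_{\bar s}(F)+KpN$ for every event $F$. We choose $F$ as follows.

- If $\chi_{su}=1$, it is the event that the type of the last $L^2$ outputs is closer to $Q_u$ than to $Q_s$. Then $Q_{\bar s}(F)\le Ke^{-cL^2}$.
- If $\chi_{su}=0$, it is the event that the output type on $(\tau,\tau+r_{su}]$ is within $2\eta$ of $P_{su}W_u$. Then $Q_{\bar s}(F)\le p^{\theta_{su}-O(\varepsilon)-o(1)}$ by (3.3).

In both cases $M_\sigma(F)\to1$ by Lemma 5.4. The second inequality in (3.2) gives (5.10).

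**Step 3: conclusion.** Combining (5.7)–(5.10),
$$\frac{\Delta}{npL}\le\sum_{s\ne u}\nu_{su}\Big(\frac{C_u-I(P_{su},W_u)}{d_{su}(P_{su})}+1-\theta_{su}\Big)+O(\varepsilon)+o(1).$$
By (2.2), the bracket equals $1-\chi_{su}+\varphi_{su}(P_{su})/d_{su}(P_{su})$, which is at most $\gamma_{su}+\varepsilon$. Letting $\varepsilon\to0$ and using Subsection 5.1 proves (i). ∎

### 5.3 The loss of order $p$ (Theorem 2.6 (ii))

**Step 1: upper bound.** The hypothesis allows the choice $P_{su}=P_u$ on every edge. By (5.8), every path with one jump along an edge then has $D(M_\sigma\|Q_\sigma)\le\rho(\sigma)=O(1)$. By (5.9), it remains to prove that $H(\sigma|Y_{\rm frame})=O(pN)$ in an aligned frame.

Estimate $Q_{\sigma_N}$ by the law $Q_v$ closest to the type of the last $L^2$ outputs. Along $\bar s$, the error probability is $O(p)$ by (5.7). Along $(\tau,u)$ with $\tau\le N-L^2$, it is $O(L^{-2})$ by (3.2). The total error probability is therefore $O(pN/L^2)$, and Fano's inequality gives $H(Q_{\sigma_N}|Y_{\rm frame})=o(pN)$.

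Revealing whether there are several jumps, and the path if so, also costs $o(pN)$. Since $Q_s\ne Q_u$ on edges, we then know whether there is exactly one jump. This has probability $O(pN)$, and in that case revealing $u$ costs $O(1)$.

Given $u$, let $\widehat\tau$ maximize $Q_{(\tau,u)}(Y_{\rm frame})$ over $\tau$. The Bhattacharyya bound gives $Q_\sigma(|\widehat\tau-\tau|=k)\le2e^{-ck}$. By (3.1), $\mathbb E_\sigma|\widehat\tau-\tau|=O(1)$. An integer variable with bounded first absolute moment has bounded entropy, so $\tau$ also costs $O(1)$. Hence $\Delta=O(np)$.

**Step 2: lower bound.** For any input, the law $P_t^s$ of $X_{t+1}$ given $S_t=s$ is unchanged by conditioning further on $S_{t+1}$. By (3.5), superadditivity, convexity and (2.2),
$$\Delta\ge\sum_t\sum_{s,u}\mathbb P(S_t=s,S_{t+1}=u)\big(C_u-I(P_t^s,W_u)\big).$$
If the $P_s$ are not all equal, some edge has $P_s\ne P_u$. By uniqueness of the optimal inputs,
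$$\min_P\big[C_s-I(P,W_s)+C_u-I(P,W_u)\big]>0.$$
The pairs $(s,s)$ and $(s,u)$ both have probability at least $cp$. Hence $\Delta\ge cnp$. ∎

## Appendix

*Proof of Lemma 3.1.* Given $(X^{i-1},Y^{i-1})$, the input $X_i$ is independent of $S$. The chain rule therefore gives
$$I(S;X,Y)=\sum_iH(Y_i|X^i,Y^{i-1})-\sum_i\mathbb EH(W_{S_i}(\cdot|X_i)).$$
Consequently,
$$I(X\to Y)=H(Y)-\sum_i\mathbb EH(W_{S_i}(\cdot|X_i))-I(S;X,Y).\tag{A.1}$$
Moreover $H(Y)=I(U;Y)-\sum_i\mathbb E\log Q_{S_i}(Y_i)-\mathcal D(U)$. Hence
$$I(X\to Y)=\sum_i\mathbb ED(W_{S_i}(\cdot|X_i)\|Q_{S_i})-\mathcal D(U)+I(U;Y)-I(S;X,Y).$$
With feedback, the $i$-th term of the sum is $\overline C-\mathbb Eg_{S_i}(X_i)$. Without feedback it is $C^*-\mathbb Eg^*(X_i)$, because $X_i$ is independent of $S_i$. ∎

*Assumption (B) holds on an open dense set.* Conditions (B1) and (B2) persist under small perturbations, with the same sets $\mathcal X_s$. Indeed, $Q_s$ depends continuously on $W_s$, so no letter enters $\mathcal X_s$. By linear independence $P_s$ also varies continuously, so no letter leaves its support. Condition (B3) then persists as well.

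For density, start from positive channels with positive capacities. For each $s$, choose an extreme point of the set of optimal inputs. The rows on its support are linearly independent. Move all other rows slightly towards $Q_s$. This makes their Kuhn–Tucker inequalities strict and gives (B2). Since $|\mathcal X_s|\ge2$, condition (B3) fails only on a proper algebraic subset of a neighborhood of the resulting family. ∎

## References

1. D. Blackwell. The entropy of functions of finite-state Markov chains. *Trans. First Prague Conf. Information Theory*, 13–20, 1957.
2. D. Blackwell, L. Breiman and A. J. Thomasian. Proof of Shannon's transmission theorem for finite-state indecomposable channels. *Ann. Math. Statist.* 29, 1958.
3. P. Chigansky. The entropy rate of the binary symmetric channel in the rare transitions regime. arXiv:cs/0602074.
4. R. G. Gallager. *Information Theory and Reliable Communication*. Wiley, 1968.
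5. A. Goldsmith and P. Varaiya. Capacity, mutual information, and coding for finite-state Markov channels. *IEEE Trans. Inform. Theory* 42, 1996.
6. X. Huang, A. Kavčić and X. Ma. Upper bounds on the capacities of noncontrollable finite-state channels with/without feedback. arXiv:0904.1150.
7. Y. Kanoria and A. Montanari. Optimal coding for the binary deletion channel with small deletion probability. *IEEE Trans. Inform. Theory* 59, 2013.
8. R. Khasminskii and O. Zeitouni. Asymptotic filtering for finite state Markov chains. *Stochastic Process. Appl.* 63, 1996.
9. T. L. Lai. Information bounds and quick detection of parameter changes in stochastic systems. *IEEE Trans. Inform. Theory* 44, 1998.
10. S. H. Lim and D. Seo. On the fundamental tradeoff of joint communication and QCD: the monostatic case. arXiv:2512.08332.
11. Y.-F. Lo and M. R. Bloch. Covert Bayesian quickest change detection. arXiv:2605.16140.
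12. M. Mushkin and I. Bar-David. Capacity and coding for the Gilbert–Elliott channels. *IEEE Trans. Inform. Theory* 35, 1989.
13. C. Nair, E. Ordentlich and T. Weissman. Asymptotic filtering and entropy rate of a hidden Markov process in the rare transitions regime. *Proc. IEEE ISIT*, 2005.
14. Y. Peres and A. Quas. Entropy rate for hidden Markov chains with rare transitions. In *Entropy of Hidden Markov Processes and Connections to Dynamical Systems*, Cambridge University Press, 2011. arXiv:1012.2086.
15. H. Permuter, T. Weissman and A. Goldsmith. Finite state channels with time-invariant deterministic feedback. *IEEE Trans. Inform. Theory* 55, 2009.
16. H. D. Pfister. The capacity of finite-state channels in the high-noise regime. arXiv:1001.1214.
17. O. Sabag, H. Permuter and H. D. Pfister. A single-letter upper bound on the feedback capacity of unifilar finite-state channels. arXiv:1604.01878.
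18. A. G. Tartakovsky, M. Pollak and A. S. Polunchenko. Third-order asymptotic optimality of the generalized Shiryaev–Roberts changepoint detection procedures. *Theory Probab. Appl.* 56, 2012. (The constant of Definition 2.1 appears there in expansions of detection delays.)
19. V. V. Veeravalli, G. Fellouris and G. V. Moustakides. Quickest change detection with controlled sensing. arXiv:2310.17223.
20. H. Viswanathan. Capacity of Markov channels with receiver CSI and delayed feedback. *IEEE Trans. Inform. Theory* 45, 1999.
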